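\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Li}{\mathrm{L}^{\infty}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbX}{\mathbb{X}}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Rieffel deformation of quotient spaces without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a locally compact group $G$, closed subgroups $\Gamma\subset G_1\subset G$ with $\Gamma$ abelian, and a continuous $2$-cocycle $\Psi$ on $\hat\Gamma$. A theorem of Kasprzak identifies the Rieffel deformation of $G/G_1$ with Vaes' quotient $\mbG^\Psi/\mbG_1^\Psi$ of the deformed groups. We give a short proof of it. The theory of induced corepresentations is replaced by elementary properties of the functions $gG_1\mapsto R_gxR_g^*$, where $x$ is an operator commuting with the right shifts by $G_1$. The proof covers all continuous cocycles, makes no assumption on the modular function, and gives the existence of the quotient along the way.
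\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the theory of locally compact quantum groups \cite{KV}, the quotient by a closed subgroup is easy to define as a von Neumann algebra and hard to find as a $\C^*$-algebra. Vaes \cite{Vaes} characterized the $\C^*$-algebraic quotient by three conditions. For regular quantum groups he proved its existence by means of his theory of induction.

The Rieffel deformation \cite{Rf}, in the crossed product form of \cite{K1}, supplies examples in which there is an explicit candidate for the quotient. Given closed subgroups $\Gamma\subset G_1\subset G$, with $\Gamma$ abelian, and a $2$-cocycle $\Psi$ on $\hat\Gamma$, one may deform the two groups and form $\mbG^\Psi/\mbG_1^\Psi$. One may also deform the space $X=G/G_1$ to a $\mbG^\Psi$-$\C^*$-algebra $\mbX^\Psi$, as in \cite{K2} or, for compact groups, in the earlier work of V\'arilly \cite{Var}. The main theorem of Kasprzak's paper \cite{K3} says that $\mbX^\Psi\cong\mbG^\Psi/\mbG_1^\Psi$. It is proved there for skew-symmetric bicharacters, assuming that the modular function of $G$ is trivial on $\Gamma$. The proof follows the twist through each stage of Vaes' induction procedure and then applies the Landstad--Vaes theorem.

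The closest work to ours is Section 7 of \cite{K4}. There Kasprzak shows that the Rieffel deformation of any homogeneous space satisfies conditions modelled on those of Vaes, whether or not $\Gamma\subset G_1$. The plan of checking these conditions directly is therefore his. We use nothing from that section, and we have not compared the two arguments line by line. To reach the quotient theorem by way of that result, one needs a deformed von Neumann algebra, the strictness of the coaction on it, and its identification with the measurable quotient.

Our simplification is to work with an algebra that does not depend on $\Psi$, namely the commutant $N$ of the right shifts $R_h$, $h\in G_1$. It contains the measurable quotient for every cocycle. Each $x\in N$ defines a function $gG_1\mapsto R_gxR_g^*$ on $X$, and on the measurable quotient the twisted comultiplication is just this function conjugated by $\bar\Psi$. Strictness, the substantial one among Vaes' conditions, then follows from a compactness argument, the cocycle identity and one averaging formula. No induced modules, von Neumann crossed products or regularity assumptions occur, and Vaes' existence theorem is not used. The averaging map is Landstad's \cite{La}, in the form given in \cite{K1}, and our use of the cocycle identity adapts the computation in Lemma 3.1 of \cite{K2}.

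Section \ref{prel} contains the general facts that we quote and a lemma on Landstad algebras. Sections \ref{twist} and \ref{coact} recall the definitions of $\mbG^\Psi$ and $\mbX^\Psi$. The proof occupies Sections \ref{strict} and \ref{quot}.

We write $[S]$ for the closed linear span of $S$ and $\iota$ for identity maps. An element of $\Mor(A,B)$ is a nondegenerate $*$-homomorphism $A\to\M(B)$, tacitly extended to $\M(A)$. A unital $*$-homomorphism from a von Neumann algebra to $\M(B)$ is called \emph{strict} if on the unit ball it is continuous from the strong$^*$ topology to the strict topology.

\section{Preliminaries}\label{prel}

\subsection{Quantum quotient spaces}
Let $\mbG$ be a locally compact quantum group, in standard form on a Hilbert space $H$, and let $\K$ denote the compact operators on $H$. The right regular corepresentation $V\in\B(H)\vot\Li(\mbG)$ implements the comultiplication: $\Delta(x)=V(x\otimes1)V^*$ for $x\in\Li(\mbG)$.

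A $\mbG$-$\C^*$-algebra is a $\C^*$-algebra $D$ with a coaction $\Delta_D\in\Mor(D,\C_0(\mbG)\otimes D)$ that is continuous, meaning $[\Delta_D(D)(\C_0(\mbG)\otimes1)]=\C_0(\mbG)\otimes D$. Slicing this equality gives
\begin{equation}\label{slices}
D=[(\omega\otimes\iota)\Delta_D(d): d\in D,\ \omega\in\B(H)_*].
\end{equation}
For coactions on von Neumann algebras the analogous property is automatic (\cite[Corollary 2.7]{KS}; see also the biduality theorem in \cite{VaesU}). In particular, if $Q\subset\Li(\mbG)$ is a von Neumann subalgebra with $\Delta(Q)\subset\Li(\mbG)\vot Q$, then
\begin{equation}\label{wslices}
Q=\{(\omega\otimes\iota)\Delta(x): x\in Q,\ \omega\in\B(H)_*\}''.
\end{equation}

Let $\mbG_1$ be a closed quantum subgroup of $\mbG$, with embedding $\hat\pi:\Li(\widehat\mbG_1)\to\Li(\widehat\mbG)$, and let $\hat J$ be the modular conjugation of $\widehat\mbG$. The measurable quotient is
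\[
Q=\Li(\mbG/\mbG_1)=\Li(\mbG)\cap\bigl(\hat J\,\hat\pi(\Li(\widehat\mbG_1))\,\hat J\bigr)'.
\]
It satisfies $\Delta(Q)\subset\Li(\mbG)\vot Q$.

\begin{definition}[{\cite[Theorem 6.1]{Vaes}}]\label{defq}
A $\C^*$-algebra $D\subset Q$ is the quotient $\C_0(\mbG/\mbG_1)$ if
\begin{itemize}
\item[(Q1)] $D$ is strongly dense in $Q$;
\item[(Q2)] $\Delta$ restricts to a continuous coaction of $\mbG$ on $D$;
\item[(Q3)] $\Delta(Q)\subset\M(\K\otimes D)$, and $\Delta:Q\to\M(\K\otimes D)$ is strict.
\end{itemize}
\end{definition}

There is at most one such algebra, for any $\mbG$. We recall Vaes' argument. If $D_1$ and $D_2$ both qualify, then
\[
\K\otimes[D_1D_2]=[\Delta(D_1)(\K\otimes D_2)]=\K\otimes D_2 .
\]
The first equality uses (Q2) for $D_1$. The second uses (Q3) for $D_2$, applied to an approximate unit of $D_1$, which tends strongly to $1$. Thus $[D_1D_2]=D_2$, and likewise $[D_2D_1]=D_1$. Taking adjoints gives $D_1=D_2$.

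\subsection{Landstad algebras}
Let $\Gamma$ be a locally compact abelian group. A \emph{$\Gamma$-product} $(B,\lambda,\hat\rho)$ consists of a $\C^*$-algebra $B$, a strictly continuous unitary representation $\lambda:\Gamma\to\M(B)$ and a continuous action $\hat\rho$ of $\hat\Gamma$ on $B$ with $\hat\rho_t(\lambda_\gamma)=\langle t,\gamma\rangle\lambda_\gamma$. We also write $\lambda$ for the associated morphism on $\C^*(\Gamma)=\C_0(\hat\Gamma)$, so that $\hat\rho_t(\lambda(f))=\lambda(f(\,\cdot+t))$.

By Landstad's theorem (\cite{La}, \cite[Theorem 7.8.8]{Pe}) there is a unique nondegenerate $\C^*$-subalgebra $A\subset\M(B)$, the \emph{Landstad algebra}, such that $B$ is the crossed product of $A$ by $\Ad\lambda$, with canonical unitaries $\lambda_\gamma$ and dual action $\hat\rho$. It is obtained by averaging, as follows \cite[Remark 2.5]{K1}. For $f_1,f_2\in\C_c(\hat\Gamma)$ and $b\in B$ the weak integral
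\[
\mathfrak E_{f_1,f_2}(b)=\int_{\hat\Gamma}\hat\rho_t\bigl(\lambda(f_1)\,b\,\lambda(f_2)\bigr)\,dt
\]
exists and belongs to $A$. These elements span a dense subspace of $A$, and
\begin{equation}\label{est}
\|\mathfrak E_{f_1,f_2}(b)\|\le\|f_1\|_2\,\|f_2\|_2\,\|b\|.
\end{equation}

Strict convergence in $\M(B)$ does not in general imply strict convergence in $\M(A)$; see \cite[Observation 1.2]{SV}. The next lemma shows that the difficulty disappears for multipliers commuting with $\lambda$.

\begin{lemma}\label{transfer}
Let $(B,\lambda,\hat\rho)$ be a $\Gamma$-product with Landstad algebra $A$, and let $N$ be a von Neumann algebra. Suppose that $\Theta:N\to\M(B)$ is strict, and that its values are $\hat\rho$-invariant and commute with all $\lambda_\gamma$. Then $\Theta(N)\subset\M(A)$, and $\Theta:N\to\M(A)$ is strict.
\end{lemma}

\begin{proof}
Since $\Theta(x)$ is invariant and commutes with $\lambda(f_1)$,
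\[
\Theta(x)\,\mathfrak E_{f_1,f_2}(b)=\mathfrak E_{f_1,f_2}(\Theta(x)b).
\]
The right side lies in $A$. By \eqref{est}, it tends to $0$ in norm when $x$ tends to $0$ strongly$^*$ in the unit ball of $N$. Both claims follow, because the elements $\mathfrak E_{f_1,f_2}(b)$ span a dense subspace of $A$ and $x$ may be replaced by $x^*$.
\end{proof}

\section{Twist of the regular corepresentation}\label{twist}

From now on $G$ is a locally compact group, $\Gamma\subset G_1\subset G$ are closed subgroups, and $\Gamma$ is abelian. We fix a continuous function $\Psi:\hat\Gamma\times\hat\Gamma\to\mathbb T$ with $\Psi(0,t)=\Psi(t,0)=1$ and
\begin{equation}\label{coc}
\Psi(p,q+t)\,\Psi(q,t)=\Psi(p,q)\,\Psi(p+q,t),
\end{equation}
and we put $u(t)=\Psi(t,-t)=\Psi(-t,t)$.

Let $L$ and $R$ be the left and right regular representations of $G$ on $H=\mathrm L^2(G)$. The left regular corepresentation $W$ is the function $g\mapsto L_g$ of the first variable, and the right one, $V$, is the function $g\mapsto R_g$ of the second variable. For $F\in\C_b(\hat\Gamma)$, let $F(\ell)$ and $F(r)$ be the images of $F$ under the morphisms associated with $L|_\Gamma$ and $R|_\Gamma$. We use the same notation for functions of several variables, with subscripts indicating legs. For example, $F(r_1,\ell_2)$ comes from the representation $(\gamma,\gamma')\mapsto R_\gamma\otimes L_{\gamma'}$ of $\Gamma^2$.

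The quantum group $\mbG^\Psi$ is defined as the dual of $L(G)''$ with the comultiplication
\[
L_g\longmapsto\bar\Psi(\ell_1,\ell_2)\,(L_g\otimes L_g)\,\Psi(\ell_1,\ell_2).
\]
The twist leaves $H$ and $\hat J$ unchanged, and the left regular corepresentation of $\mbG^\Psi$ is
\[
W^\Psi=\bar\Psi(\ell_2,\ell_1)\;W\;\bar\Psi(-\ell_2,-r_1)\,u(\ell_2).
\]
For these facts see \cite[Proposition 6.5]{DC} and \cite[Section 2]{SV}, and the earlier papers \cite{EV,K1,FV}. For skew-symmetric bicharacters this is the formula used in \cite{K3}.

The right regular corepresentation is $(\hat J\otimes\hat J)\Sigma W^{\Psi*}\Sigma(\hat J\otimes\hat J)$, where $\Sigma$ is the flip. As $\hat JF(\ell)\hat J=\bar F(-r)$, it equals
\[
u(r_1)\,\bar\Psi(r_1,\ell_2)\;V\;\bar\Psi(-r_1,-r_2).
\]
We remove the factor $u(r_1)$ by conjugating $\mbG^\Psi$, once and for all, with the unitary $w=\bar u(r)$. (For an alternating bicharacter, $w=1$.) This unitary commutes with the left shifts, and $(1\otimes w)V=V\bar u(r_1+r_2)$. So the right regular corepresentation becomes
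\begin{equation}\label{V}
V^\Psi=\bar\Psi(r_1,\ell_2)\,V\,Z,\qquad Z\ \text{a unitary in}\ R(\Gamma)''\vot R(\Gamma)''.
\end{equation}
We denote the comultiplication of $\mbG^\Psi$ by $\Delta^\Psi$.

The same twist applied to $G_1$ gives a closed quantum subgroup $\mbG_1^\Psi$ of $\mbG^\Psi$, for which $\hat\pi$ is the usual embedding of group von Neumann algebras. The algebra $\hat JL(G_1)''\hat J=R(G_1)''$ contains $w$, so it is not affected by the conjugation. Hence
\begin{equation}\label{Q}
Q:=\Li(\mbG^\Psi/\mbG_1^\Psi)=\Li(\mbG^\Psi)\cap N,\qquad\text{where } N:=R(G_1)'.
\end{equation}

\section{Rieffel deformation of the coset space}\label{coact}

Let $X=G/G_1$, with the coaction $\Delta_X(f)(g,y)=f(gy)$ on $\C_0(X)$. Let $B=\Gamma\ltimes\C_0(X)$ be the crossed product by left translations, with its $\Gamma$-product structure $(B,\lambda,\hat\rho)$. In $\M(B)$ we write $F(\ell)$ for $\lambda(F)$. The formula
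\[
\hat\rho^\Psi_t(b)=\bar\Psi(\ell,t)\,\hat\rho_t(b)\,\Psi(\ell,t)
\]
defines a second $\Gamma$-product $(B,\lambda,\hat\rho^\Psi)$ \cite[Theorem 3.1]{K1}. Its Landstad algebra is, by definition, $A=\C_0(\mbX^\Psi)$.

Let $\pi$ be the representation of $B$ on $H$ in which $\C_0(X)$ acts by multiplication and $\pi(\lambda_\gamma)=L_\gamma$. Clearly $\pi(\M(B))\subset N$. A representation of $B$ is faithful on the deformed Landstad algebra if and only if it is faithful on the undeformed one \cite[Theorem 3.6]{K1}. Hence $\pi$ is faithful on $A$.

Define $\Delta^\Gamma\in\Mor(B,\K\otimes B)$ by $\Delta^\Gamma(f)=\Delta_X(f)$ for $f\in\C_0(X)$ and $\Delta^\Gamma(\lambda_\gamma)=L_\gamma\otimes1$. With $\C_0(\mbG^\Psi)$ acting on $H$, the coaction of $\mbX^\Psi$ is defined by
\begin{equation}\label{DX}
\Delta_{\mbX^\Psi}(a)=\Upsilon\Delta^\Gamma(a)\Upsilon^*\quad(a\in A),\qquad \Upsilon=\bar\Psi(r_1,\ell_2)\in\M(\K\otimes B).
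\end{equation}
It is a continuous coaction of $\mbG^\Psi$ on $A$ \cite[Theorems 4.3 and 4.4]{K2}. This completes the definition of the $\mbG^\Psi$-$\C^*$-algebra $\mbX^\Psi$.

\begin{remark}
Formula \eqref{DX} is the one in \cite[Section 4]{K3}, with the first leg represented on $H$. The paper \cite{K2} allows all continuous cocycles but works with right coactions. After the change of variable $g\mapsto g^{-1}$, its twisting unitary is
\[
\bar\Psi(\ell_2,-\ell_2-r_1)=u(r_1)\,\Upsilon\,\bar u(r_1+\ell_2).
\]
The first factor is removed by our conjugation with $w$. The last commutes with the range of $\Delta^\Gamma$, as Lemma \ref{classical} shows. So the two definitions agree.
\end{remark}

\section{Strictness of the twisted coaction}\label{strict}

For $x\in N$ the operator $R_gxR_g^*$ depends only on the coset $gG_1$. Thus
\[
\theta(x)(gG_1)=R_gxR_g^*
\]
is a bounded, strongly$^*$ continuous function on $X$, that is, an element of $\M(\K\otimes\C_0(X))\subset\M(\K\otimes B)$. The map $\theta$ is a unital $*$-homomorphism, and by the description of $V$,
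\begin{equation}\label{thetaV}
(\iota\otimes\pi)\theta(x)=V(x\otimes1)V^*.
\end{equation}

\begin{lemma}\label{classical}
The homomorphism $\theta:N\to\M(\K\otimes B)$ is strict, its values commute with the unitaries $\mu_\gamma=R_\gamma\otimes\lambda_\gamma$, $\gamma\in\Gamma$, and $\theta\circ\pi=\Delta^\Gamma$ on $\M(B)$.
\end{lemma}

\begin{proof}
Let $k\in\K$ and $\phi\in\C_c(X)$, and choose a compact set $C\subset G$ whose image in $X$ contains the support of $\phi$. Then
\[
\|\theta(x)(k\otimes\phi)\|\le\|\phi\|_\infty\,\sup_{g\in C}\|xR_g^*k\|.
\]
The set $\{R_g^*k:g\in C\}$ is norm compact in $\K$, so the right side tends to $0$ when $x$ tends strongly to $0$ in the unit ball. Strictness follows, since the products $(k\otimes\phi)b$ with $b\in\K\otimes B$ span a dense subspace of $\K\otimes B$.

The element $\mu_\gamma\theta(x)\mu_\gamma^*$ is the function
\[
gG_1\longmapsto R_\gamma\,\theta(x)(\gamma^{-1}gG_1)\,R_\gamma^*=R_gxR_g^*,
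\]
so it equals $\theta(x)$.

Finally, $\theta(\pi(f))=\Delta_X(f)$ for $f\in\C_0(X)$, and $\theta(L_\gamma)=L_\gamma\otimes1$. The homomorphisms $\theta\circ\pi$ and $\Delta^\Gamma$ therefore agree on $\C_0(X)$ and on the $\lambda_\gamma$. Both are strictly continuous on bounded sets, so they agree on $\M(B)$.
\end{proof}

Now put
\[
\Theta(x)=\Upsilon\,\theta(x)\,\Upsilon^*\qquad(x\in N).
\]
Because $\Gamma\subset G_1$, the unitary $Z$ in \eqref{V} commutes with $N\otimes1$. Hence \eqref{thetaV} gives
\begin{equation}\label{ThetaV}
(\iota\otimes\pi)\Theta(x)=V^\Psi(x\otimes1)V^{\Psi*}\qquad(x\in N).
\end{equation}

\begin{proposition}\label{key}
We have $\Theta(N)\subset\M(\K\otimes A)$, and $\Theta:N\to\M(\K\otimes A)$ is strict.
\end{proposition}

\begin{proof}
Let $\sigma_t=\iota\otimes\hat\rho^\Psi_t$. The triple $(\K\otimes B,1\otimes\lambda,\sigma)$ is the crossed product of $\K\otimes A$ by $\iota\otimes\Ad\lambda$. The action $\Ad\mu$ is exterior equivalent to $\iota\otimes\Ad\lambda$, through the cocycle $R_\gamma\otimes1\in\M(\K\otimes A)$. It therefore has the same crossed product and the same dual action, with canonical unitaries $(R_\gamma\otimes1)(1\otimes\lambda_\gamma)=\mu_\gamma$. In other words, $(\K\otimes B,\mu,\sigma)$ is a $\Gamma$-product with Landstad algebra $\K\otimes A$. We apply Lemma \ref{transfer} to it.

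By Lemma \ref{classical}, $\Theta:N\to\M(\K\otimes B)$ is strict. Its values commute with $\mu_\gamma$, because $\theta(x)$ and $\Upsilon$ do. It remains to check that they are $\sigma$-invariant. The element $\theta(x)\in\M(\K\otimes\C_0(X))$ is fixed by $\iota\otimes\hat\rho_t$. Hence $\sigma_t(\Theta(x))=c_t\,\theta(x)\,c_t^*$, where by \eqref{coc}
\[
c_t=\bar\Psi(\ell_2,t)\,\bar\Psi(r_1,\ell_2+t)=\Upsilon\,\bar\Psi(r_1+\ell_2,t).
\]
The last factor is $\mu(\bar\Psi(\,\cdot\,,t))$, which commutes with $\theta(x)$. So $\sigma_t(\Theta(x))=\Theta(x)$.
\end{proof}

\section{Identification with the quantum quotient}\label{quot}

Conditions (Q1)--(Q3) can now be read off from \eqref{ThetaV} and Proposition \ref{key}.

\begin{theorem}\label{main}
Let $G$ be a locally compact group, let $\Gamma\subset G_1\subset G$ be closed subgroups with $\Gamma$ abelian, and let $\Psi$ be a continuous $2$-cocycle on $\hat\Gamma$. Then the quotient $\mbG^\Psi/\mbG_1^\Psi$ exists, and $\pi$ restricts to an isomorphism of $\mbG^\Psi$-$\C^*$-algebras
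\[
\mbX^\Psi\cong\mbG^\Psi/\mbG_1^\Psi .
\]
\end{theorem}

\begin{proof}
Put $D=\pi(A)$. This is a nondegenerate $\C^*$-algebra on $H$, it is contained in $N$, and $\pi:A\to D$ is an isomorphism. By \eqref{DX} and Lemma \ref{classical} we have $\Delta_{\mbX^\Psi}=\Theta\circ\pi$ on $A$. So \eqref{ThetaV} yields
\[
(\iota\otimes\pi)\Delta_{\mbX^\Psi}(a)=V^\Psi(\pi(a)\otimes1)V^{\Psi*}\qquad(a\in A).
\]
The slices of the left side by functionals $\omega\otimes\iota$ span a dense subspace of $D$, by \eqref{slices}. The slices of the right side lie in $\Li(\mbG^\Psi)$. Hence $D\subset\Li(\mbG^\Psi)\cap N=Q$, by \eqref{Q}. The right side is then $\Delta^\Psi(\pi(a))$. Thus $\pi$ carries the continuous coaction $\Delta_{\mbX^\Psi}$ to $\Delta^\Psi|_D$, which proves (Q2) and the equivariance of $\pi$.

For $x\in Q$, formula \eqref{ThetaV} reads $\Delta^\Psi(x)=(\iota\otimes\pi)\Theta(x)$. Proposition \ref{key} therefore gives (Q3).

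In particular $\Delta^\Psi(Q)\subset\M(\K\otimes D)\subset\B(H)\vot D''$. By \eqref{wslices} we get $Q\subset D''$, which is (Q1).
\end{proof}

Under the assumptions of \cite{K3} the quantum group $\mbG^\Psi$ is regular, and by uniqueness $D$ is the algebra constructed by Vaes. So Theorem \ref{main} contains the main theorem of \cite{K3}.

\begin{thebibliography}{99}

\bibitem{DC} K.~De Commer, \emph{Galois objects and cocycle twisting for locally compact quantum groups}, J. Operator Theory \textbf{66} (2011), 59--106.

\bibitem{EV} M.~Enock and L.~Vainerman, \emph{Deformation of a Kac algebra by an abelian subgroup}, Comm. Math. Phys. \textbf{178} (1996), 571--596.

\bibitem{FV} P.~Fima and L.~Vainerman, \emph{Twisting and Rieffel's deformation of locally compact quantum groups. Deformation of the Haar measure}, Comm. Math. Phys. \textbf{286} (2009), 1011--1050.

\bibitem{K1} P.~Kasprzak, \emph{Rieffel deformation via crossed products}, J. Funct. Anal. \textbf{257} (2009); arXiv:math/0606333.

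\bibitem{K2} P.~Kasprzak, \emph{Rieffel deformation of group coactions}, Comm. Math. Phys. \textbf{300} (2010); arXiv:1006.3416.

\bibitem{K3} P.~Kasprzak, \emph{Rieffel deformation of homogeneous spaces}, J. Funct. Anal. \textbf{260} (2011); arXiv:1006.4263.

\bibitem{K4} P.~Kasprzak, \emph{On a certain approach to quantum homogeneous spaces}, Comm. Math. Phys. \textbf{313} (2012); arXiv:1007.2438.

\bibitem{KS} P.~Kasprzak and P.~M.~So{\l}tan, \emph{Quantum groups with projection on von Neumann algebra level}, J. Math. Anal. Appl. \textbf{427} (2015); arXiv:1410.1405.

\bibitem{KV} J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{La} M.~B.~Landstad, \emph{Duality theory for covariant systems}, Trans. Amer. Math. Soc. \textbf{248} (1979), 223--267.

\bibitem{Pe} G.~K.~Pedersen, \emph{$\C^*$-algebras and their automorphism groups}, Academic Press, 1979.

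\bibitem{Rf} M.~A.~Rieffel, \emph{Deformation quantization for actions of $\mathbb R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.

\bibitem{SV} A.~Skalski and A.~Viselter, \emph{Convolution semigroups on Rieffel deformations of locally compact quantum groups}, Lett. Math. Phys. \textbf{114} (2024); arXiv:2311.04630.

\bibitem{VaesU} S.~Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001), 426--480.

\bibitem{Vaes} S.~Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem{Var} J.~C.~V\'arilly, \emph{Quantum symmetry groups of noncommutative spheres}, Comm. Math. Phys. \textbf{221} (2001), 511--523.

\end{thebibliography}
\end{document}
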